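\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\CC}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\Ug}{\mathrm U(\mathfrak g)}
\newcommand{\Zg}{\mathrm Z(\mathfrak g)}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}

\title{Lower terms of the Capelli elements\\ for the orthogonal and symplectic Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

Let $G$ be one of the complex groups $O_N$ and $Sp_N$, and let $\Zg$ be the subalgebra of $G$-invariants in the enveloping algebra $\Ug$. To every partition $\nu$ of $n$ with at most $N$ parts Nazarov attached a rational function $Z_\nu(u)$ with values in $\Zg$. He computed its terms of degree $n$, and asked how it is related to the basis of $\Zg$ introduced by Okounkov and Olshanski. We compute the terms of all degrees. Theorem 4.3 expands $Z_\nu(u)$ in that basis for all $\nu$ and $N$, and so gives all its eigenvalues. Theorem 5.2 gives the exact degree of $Z_\nu(u)$. For rectangular $\nu$ there is a simpler expansion, see Theorem 6.2 and Corollary 6.3. The main tool is an identity of Cayley type for the powers of the function $\det(1+g)$ on $G$.

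\section{The elements $B_\mu$ and $Z_\nu(u)$}

This section fixes the notation, which mostly follows [N], and describes the earlier results. Let $N\geqslant2$, $V=\CC^N$ and $M=[N/2]$. The group $G$ preserves a non-degenerate form $\langle\ ,\ \rangle$ on $V$. Put $\theta=1$ if the form is symmetric, $\theta=-1$ if it is alternating, and $\eta=\theta/2$. Write $C^t$ for the adjoint of $C\in\End V$ relative to the form. The Lie algebra $\g$ of $G$ is spanned by the elements $F_{ij}=E_{ij}-E_{ij}^{\,t}$, where $E_{ij}$ are the matrix units.

We identify partitions with Young diagrams. The box in row $i$ and column $j$ has content $c=j-i$. For a skew diagram put
\[
(y)_{\nu/\mu}=\prod_{\square\in\nu/\mu}\bigl(y+c(\square)\bigr),\qquad
d_{\nu/\mu}=\frac{\#\{\text{standard tableaux of shape }\nu/\mu\}}{|\nu/\mu|!}\,.
\]
We omit $\mu$ when it is empty. For one row of length $j$ the first product is the Pochhammer symbol $(y)_j$.

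Put $\ep=0,\frac12,1$ for $\g=\mathfrak{so}_{2M},\mathfrak{so}_{2M+1},\mathfrak{sp}_{2M}$ respectively. The eigenvalue of an element of $\Zg$ in a module of highest weight $\lambda$ is a symmetric polynomial in the squares of $l_i=\lambda_i+M-i+\ep$. By the Harish-Chandra theorem this identifies $\Zg$ with the ring of all such polynomials. The basis elements $B_\mu$ of Okounkov and Olshanski [OO] are labelled by the partitions with at most $M$ parts. The element $B_\mu$ has degree $2|\mu|$, and its eigenvalue is the factorial Schur polynomial
\begin{equation}\label{B}
\frac{\det\bigl[\,q_{\mu_i+M-i}(l_j)\,\bigr]_{i,j=1}^M}{\prod_{i<j}(l_i^2-l_j^2)}\,,
\qquad q_k(l)=\prod_{i=0}^{k-1}\bigl(l^2-(\ep+i)^2\bigr).
\end{equation}

Let $T$ be a standard tableau of shape $\nu$, where $|\nu|=n$ and $\nu$ has at most $N$ parts. Let $c_p$ be the content of the box occupied by $p$. Denote by $Y_T\in\CC S_n$ the primitive idempotent of Young's orthogonal basis corresponding to $T$. It is fixed by the anti-automorphism $\tau\mapsto\tau^{-1}$. If $\bar T$ is obtained from $T$ by removing $n$, and $z_p=\sum_{q<p}(q,p)$ are the Jucys--Murphy elements, then
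\begin{equation}\label{Y}
z_pY_T=Y_Tz_p=c_pY_T,\qquad Y_TY_{\bar T}=Y_{\bar T}Y_T=Y_T.
\end{equation}
We also regard the elements of $\CC S_n$ as operators in $V^{\otimes n}$. Subscripts of operators will indicate tensor factors, and $\tr$ will be the trace over all factors $\End V$.

Let $P$ be the flip in $V\otimes V$, and let $Q$ be obtained from $P$ by applying $C\mapsto C^t$ in either factor. Then $C_2Q=C_1^tQ$. Put
\[
F=\sum_{i,j}E_{ij}\otimes F_{ji}\in\End V\otimes\Ug,\qquad F(u)=F-u-\eta .
\]
Nazarov's functions are
\begin{equation}\label{FT}
F_T(u)=Y_T\prod_{p=1}^n\Bigl(1+\frac{Q_{1p}+\dots+Q_{p-1,p}}{2u+c_p}\Bigr)F_p(u+c_p),
\qquad Z_\nu(u)=\tr F_T(u).
\end{equation}
In all ordered products the index increases from left to right. By [N, Proposition 2.5 and Theorem 2.7] the trace lies in $\Zg\otimes\CC(u)$ and depends on $\nu$ only.

Let $\chi_\mu^\rho$ be the irreducible character $\chi_\mu$ of a symmetric group evaluated at the cycle type $\rho$. Let $z_\rho$ be the order of the centralizer of a permutation of that type. If $\ell(\rho)$ is the number of parts, then $z_{2\rho}=2^{\ell(\rho)}z_\rho$. For $|\nu|=2|\mu|$, Littlewood's plethysm coefficient
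\begin{equation}\label{L}
L_{\mu\nu}=\sum_\rho\chi_\mu^\rho\,\chi_\nu^{2\rho}/z_\rho
\end{equation}
is the coefficient of the Schur function $s_\nu(y_1,y_2,\dots)$ in $s_\mu(y_1^2,y_2^2,\dots)$. In our notation, the main result [N, Theorem 3.4] reads as follows.

\begin{theorem}[Nazarov]
If $n=2m$, then modulo terms of degree less than $n$
\[
(2u)_\nu\,Z_\nu(u)\equiv\sum_{|\mu|=m}4^m\,(u)_\mu\,(u+\eta)_\mu\,L_{\mu\nu}\,B_\mu .
\]
\end{theorem}

If $n$ is odd, or if $\nu$ cannot be tiled by dominoes, this theorem provides no non-zero term of $Z_\nu(u)$. When $\nu$ is one row or one column of even length, Molev and Nazarov [MN] identified the whole element at one special value of $u$.

Later work has dealt with other families of invariants. Eigenvalues of elements of determinant and permanent type were found by Itoh [It], and by Iorgov, Molev and Ragoucy [IMR], who expanded the traces built from the symmetrizer of the Brauer algebra in the basis $B_\mu$. For the orthosymplectic setting see [MNR]. Molev and Rozhkovskaya [MR] obtained a counterpart of Theorem 1.1 for idempotents of the Brauer algebra; it again concerns the symmetric algebra of $\g$. Kawata [K] constructed invariants with factorial Schur eigenvalues as Jacobi--Trudi determinants. To our knowledge, the lower terms of $Z_\nu(u)$ for general $\nu$ have not been computed before.

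\section{Symbol of the element $F_T(u)$}

We will apply $F_T(u)$, as a differential operator on $G$, to a power of a determinant. The model for this is the classical Cayley identity, see [CSS] for its history and its many versions.

The algebra $\Ug$ acts from the right on the holomorphic functions defined near $1\in G$. For $\xi\in\g$ the action is $(f\cdot\xi)(g)=\frac{d}{dy}f(e^{y\xi}g)|_{y=0}$. Consider the functions
\[
\Delta=\det\frac{1+g}2\,,\qquad A=g\,(1+g)^{-1}.
\]
Since $g^t=g^{-1}$, we have $A+A^t=1$. Thus $A=\frac12+X$, where $X\in\g$ is a local coordinate on $G$. Differentiation gives
\begin{equation}\label{der}
\Delta\cdot\xi=\Delta\,\tr(\xi A),\qquad A\cdot\xi=A^t\xi A .
\end{equation}
Hence for $Z\in\Ug$ the function $\Delta^{-s}(\Delta^s\cdot Z)$ is a polynomial in $s$ and $X$. From now on we set
\[
s=\eta-u
\]
and call this polynomial the \emph{symbol} of $Z$. We extend the symbol by linearity over $\CC(u)$, and apply it to matrices entrywise.

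Identify $V\otimes V$ with $\End V$ by letting $v\otimes w$ act as $v\,\langle w,\,\cdot\,\rangle$. The flip of $V\otimes V$ becomes the map $C\mapsto\theta C^t$. So we get $(\End V)^{\otimes n}=V^{\otimes2n}$, where the $p$-th factor $\End V$ occupies two places, which we label by $p$ and $p'$. The group $S_{2n}$ acts by permuting the $2n$ places. Its subgroup $S_n$ permuting $1,\dots,n$ acts by left multiplication. For $\tau\in S_n$ let $\tau'$ be the same permutation of $1',\dots,n'$. It acts as right multiplication by $\tau^{-1}$. We extend the notation $\tau'$ linearly to $\CC S_n$, and put
\[
\sigma=(n,n'),\qquad b=\sum_{q<n}(q',n),\qquad b'=\sum_{q<n}(q,n').
\]
Then $\sigma z_n\sigma=b'$ and $\sigma z_n'\sigma=b$.

The transposition $t_n$ in the last factor $\End V$ equals $\theta\sigma$. For any elements $K\in(\End V)^{\otimes(n-1)}$, $C\in\End V$ and $\tau\in S_n$ we have $(K\,\tau^{t_n}C_n)^{t_n}=(K\otimes C^t)\,\tau$. Therefore
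\begin{equation}\label{rule}
K\,\tau^{t_n}\,C_n=\sigma\,(\tau^{-1})'\,\sigma\,(K\otimes C),
\quad\text{in particular}\quad
K\,Q_{qn}\,C_n=(q',n)\,(K\otimes C).
\end{equation}

\begin{lemma}
Suppose that $K\in(\End V)^{\otimes(n-1)}\otimes\Ug\otimes\CC(u)$ has the symbol $\Lambda A^{\otimes(n-1)}$, where $\Lambda\in\CC(u)S_{2n-2}$. Then for any $y\in\CC(u)$ the symbol of $K\,(F_n+y)$ is
\[
\Lambda\,\bigl\{(1-\theta\sigma)(s-b')+y\,(1+\theta\sigma)\bigr\}\,A^{\otimes n}.
\]
If instead $K$ has the symbol $\Lambda(A^t)^{\otimes(n-1)}$, then $K\,(F_n+y)$ has the symbol
\[
\Lambda\,\bigl\{-(1-\theta\sigma)(s-b)+y\,(1+\theta\sigma)\bigr\}\,(A^t)^{\otimes n}.
\]
\end{lemma}

\begin{proof}
The terms with $y$ come from the equality $1=A+A^t$. By \eqref{der}, for $q<n$
\[
\Delta^s\cdot F_n=s\,(A_n-A_n^t)\,\Delta^s,\qquad A_q\cdot F_n=A_q^t\,(P_{qn}-Q_{qn})\,A_q .
\]
Using \eqref{rule} with the roles of $q$ and $n$ exchanged, we get
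\[
(q,n')\,A_qA_n=A_nQ_{qn}A_q=A_q^tQ_{qn}A_q .
\]
Hence $A_q\cdot F_n=-(1-\theta\sigma)(q,n')A_qA_n$, and the Leibniz rule gives the first formula. To obtain the second, apply the transposition in each of the first $n-1$ factors $\End V$ to the tensor $(1-\theta\sigma)(s-b')A^{\otimes n}$. The map $t_n$ multiplies this tensor by $-1$, while conjugation by the transposition in all $n$ factors takes $b'$ to $b$.
\end{proof}

Let $\Gamma_n$ be the product of the $2n$ factors $2u+z$, where $z$ runs through the Jucys--Murphy elements of $S_{2n}$ for the ordering $1,1',2,2',\dots,n,n'$. Thus $\Gamma_0=1$ and
\begin{equation}\label{Gamma}
\Gamma_n=\Gamma_{n-1}\,(2u+z_n+b)\,(2u+z_n'+b'+\sigma).
\end{equation}
By the theorem of Jucys [J], the element $\Gamma_n$ is central. In the irreducible $S_{2n}$-module $W_\omega$ labelled by a partition $\omega$ it acts as the scalar $(2u)_\omega$.

\begin{theorem}
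The symbol of $(2u)_\nu F_T(u)$ equals $(-1)^n\,Y_T\,\Gamma_n\,A^{\otimes n}$.
\end{theorem}

\begin{proof}
We use induction on $n$, starting from $n=0$. Put $c=c_n$. By \eqref{Y}, \eqref{FT} and \eqref{rule},
\[
(2u+c)\,F_T(u)=Y_T\,(2u+z_n+b)\,\bigl[\,F_{\bar T}(u)\,(F_n-u-\eta-c)\,\bigr].
\]
The element $Y_{\bar T}$ commutes with $z_n+b$ and is absorbed by $Y_T$. So by Lemma 2.1 the required symbol is
\[
(-1)^{n-1}\,Y_T\,(2u+z_n+b)\,\Gamma_{n-1}
\bigl\{(1-\theta\sigma)(s-b')-(u+\eta+c)(1+\theta\sigma)\bigr\}A^{\otimes n}.
\]
The product $(2u+z_n+b)\,\Gamma_{n-1}$ is central in the group algebra of the stabilizer of $n'$, and hence commutes with $z_n$. By \eqref{Y} we may therefore replace $c$ in the braces by $z_n$. As $z_n\sigma=\sigma b'$, the expression in the braces becomes
\[
(s-u-\eta-z_n-b')-\theta\,(s+u+\eta)\,\sigma=-(2u+z_n+b'+\sigma).
\]
Finally $z_nA^{\otimes n}=z_n'A^{\otimes n}$, because the operator $A^{\otimes n}$ commutes with $S_n$. Now apply \eqref{Gamma}.
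\end{proof}

\section{Symbols of the elements of $\Zg$}

The symbol of an element of $\Zg$ is a $G$-invariant polynomial in $X$. Let $\pm x_1,\dots,\pm x_M$ be the eigenvalues of $X$, along with $0$ if $N$ is odd. The Schur polynomials $s_\pi(x^2)=s_\pi(x_1^2,\dots,x_M^2)$ with $\ell(\pi)\leqslant M$ form a basis of the invariant polynomials. For these partitions $\pi$ put
\begin{equation}\label{D}
D_\pi(u)=\frac1{4^{|\pi|}\,(u)_\pi}\sum_{\mu\subset\pi}d_{\pi/\mu}\,
\frac{(N/2)_{\pi/\mu}\,(N/2-\eta)_{\pi/\mu}}{(u-\eta)_\mu}\,B_\mu .
\end{equation}
The proof below shows that the eigenvalue of $D_\pi(u)$ is a ratio of determinants of continuous dual Hahn polynomials. Polynomials of a similar kind arise as spherical transforms on bounded symmetric domains, cf.\ [Z].

\begin{proposition}
The symbol of $D_\pi(u)$ equals $s_\pi(x^2)$.
\end{proposition}

\begin{proof}
It suffices to work on a maximal torus. Let $g$ have the eigenvalues $e^{\pm y_1},\dots,e^{\pm y_M}$, along with $1$ if $N$ is odd. Then $2x_i=\tanh(y_i/2)$. Let $\delta$ be the Weyl denominator and $\partial_i=\partial/\partial y_i$. If $Z\in\Zg$ has the eigenvalue $f(l_1,\dots,l_M)$, then on the torus
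\begin{equation}\label{rad}
\delta\,(\Delta^s\cdot Z)=f(\partial_1,\dots,\partial_M)\,(\delta\,\Delta^s).
\end{equation}
Indeed, for $s=0,1,2,\dots$ the function $\Delta^s$ is a linear combination of characters, and \eqref{rad} follows from the Weyl character formula. After division by $\Delta^s$ both sides are polynomials in $s$.

Up to a constant factor,
\[
\delta\,\Delta^s=\prod_{i<j}(x_i^2-x_j^2)\,\prod_i\phi(y_i),
\]
where $\phi(y)$ is $\cosh^{2s+2M-2}(y/2)$ multiplied by $1$, $\sinh(y/2)$, $\sinh y$ for $\ep=0,\frac12,1$ respectively. Put $\alpha=u-\eta-\ep-M+1$, and consider the function $w=\cosh^{-2}(y/2)=1-4x^2$ of one variable $y$. If $\psi$ is $\sinh^k(y/2)\cosh^a(y/2)$ with $k=0$ or $1$, then $4\,\partial^2\psi=\bigl((a+k)^2-a(a-1)\,w\bigr)\psi$. In each of the three cases this gives
\[
\bigl((\alpha+i)^2-\partial^2\bigr)(w^i\phi)=(\alpha+\ep+i)(\alpha+\ep+\eta+i)\,w^{i+1}\phi .
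\]
Expanding $(1-w)^j$ we obtain $(4x^2)^j\phi=R_j(\partial)\,\phi$, where
\[
R_j(l)={}_3F_2(-j,\,\alpha+l,\,\alpha-l\,;\ \alpha+\ep,\,\alpha+\ep+\eta\,;\,1)
\]
is a polynomial of degree $j$ in $l^2$. In particular, $\delta\Delta^s$ is proportional to $\det[R_{M-i}(\partial_j)]\prod_i\phi(y_i)$. By \eqref{rad}, the element with the eigenvalue
\begin{equation}\label{ratio}
4^{-|\pi|}\,\det\bigl[R_{\pi_i+M-i}(l_j)\bigr]\big/\det\bigl[R_{M-i}(l_j)\bigr]
\end{equation}
has the symbol $s_\pi(x^2)$.

It remains to expand \eqref{ratio}. We use the classical transformation
\[
{}_3F_2(-j,a_1,a_2;\,b_1,b_2;\,1)=\frac{(\beta)_j}{(b_2)_j}\,
{}_3F_2(-j,\,b_1-a_1,\,b_1-a_2;\,b_1,\beta;\,1),
\]
where $\beta=b_1+b_2-a_1-a_2$. It follows by multiplying Euler's transformation of ${}_2F_1(a_1,a_2;b_1;z)$ by $(1-z)^{b_2+j-1}$ and taking the coefficient of $z^j$. In our case $\beta=2\ep+\eta$, and
\[
R_j(l)=\frac{j!\,(\beta)_j}{(u-M+1)_j}\,\sum_{k=0}^j\,\frac1{(j-k)!}\cdot
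\frac{q_k(l)}{k!\,(\beta)_k\,(u-\eta-M+1)_k}\,.
\]
Apply the Cauchy--Binet formula to both determinants in \eqref{ratio}. We have
\[
\prod_{i=1}^M\frac{(y)_{\pi_i+M-i}}{(y)_{M-i}}=(y+M-1)_\pi,\qquad
\det\Bigl[\frac1{(\pi_i-\mu_j-i+j)!}\Bigr]=d_{\pi/\mu}\,.
\]
The second equality is Aitken's formula, and the determinant is zero unless $\mu\subset\pi$. So the coefficient of the polynomial \eqref{B} in \eqref{ratio} is
\[
4^{-|\pi|}\,d_{\pi/\mu}\,\frac{(M)_{\pi/\mu}\,(M+\beta-1)_{\pi/\mu}}{(u)_\pi\,(u-\eta)_\mu}\,.
\]
In all three cases $\{M,\,M+\beta-1\}=\{N/2,\,N/2-\eta\}$.
\end{proof}

The relation \eqref{D} is triangular, so the elements $D_\pi(u)$ with $2|\pi|\leqslant k$ form a basis in the subspace of elements of degree at most $k$.

\begin{corollary}
An element of $\Zg\otimes\CC(u)$ is determined by its symbol. Its degree in $\Ug$ equals the degree of the symbol in $X$.
\end{corollary}

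\section{Expansion of the element $Z_\nu(u)$}

We now expand the trace of the symbol in Theorem 2.2 in Schur polynomials. As in [N], this is done with the help of the hyperoctahedral group $H_n$, the centralizer of $(1,1')\cdots(n,n')$ in $S_{2n}$. It has two linear characters trivial on all $\tau\tau'$ with $\tau\in S_n$. They send each $(p,p')$ to $\theta$ and to $-\theta$ respectively. Let $h_n$ and $\bar h_n$ be the corresponding idempotents in $\CC H_n$.

Let $\Omega_n$ be the set of diagrams with $2n$ boxes whose rows (for $G=O_N$) or columns (for $G=Sp_N$) all have even length. The space $h_nW_\omega$ is one-dimensional for $\omega\in\Omega_n$, and is zero otherwise. The same holds for $\bar h_n$ with rows and columns exchanged; see [M, Section VII.2]. Realize $W_\omega$ by real orthogonal matrices. For $\omega\in\Omega_n$ choose a real unit vector $w_\omega\in h_nW_\omega$. The spherical function
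\[
\varphi_\omega(\tau)=(\tau w_\omega,w_\omega)=\chi_\omega(h_n\tau)
\]
will be extended linearly to the group algebra of $S_{2n}$.

For any diagram or skew diagram $\omega$ let $[N]_\omega$ be the product of $N+c(\square)$ over its boxes in the odd-numbered columns (for $G=O_N$) or in the odd-numbered rows (for $G=Sp_N$). Let $1^{\otimes n}$ be the unit of $(\End V)^{\otimes n}$. Then
\begin{equation}\label{gram}
\tr(\tau\,1^{\otimes n})=2^n\,n!\sum_{\omega\in\Omega_n}d_\omega\,[N]_\omega\,\varphi_\omega(\tau),
\qquad\tau\in S_{2n}.
\end{equation}
Indeed, both sides transform by the same character under left and right translations by $H_n$. Every double coset of $H_n$ meets $S_n$, and for $\tau\in S_n$ the left side is $N$ raised to the number of cycles of $\tau$. For $G=O_N$ the equality is then the known expansion of this function, see [Ma, Corollaries 3.2 and 4.2]. It is a polynomial identity in $N$. Replacing $N$ by $-N$ and tensoring with the sign character gives the case $G=Sp_N$.

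The diagrams with all rows and all columns of even length are
\[
\hat\pi=(2\pi_1,2\pi_1,2\pi_2,2\pi_2,\dots).
\]
Let $|\pi|=m$. Each box of $\pi$ with content $c$ gives four boxes of $\hat\pi$, with the contents $2c,2c,2c+1,2c-1$. Hence
\begin{equation}\label{hat}
(2u)_{\hat\pi}=16^m\,(u)_\pi^2\,(u+\eta)_\pi\,(u-\eta)_\pi,\qquad
[N]_{\hat\pi}=4^m\,(N/2)_\pi\,(N/2-\eta)_\pi .
\end{equation}
Choose a real unit vector $\bar w_{\hat\pi}\in\bar h_{2m}W_{\hat\pi}$. We need the theorem of Ivanov [I] and Rains, in the form quoted in the proof of [N, Theorem 3.4]. It says that for $\tau\in S_{2m}\subset S_{4m}$ the inner product $(\tau w_{\hat\pi},\bar w_{\hat\pi})$ is zero if $\tau$ has a cycle of odd length, while for the cycle type $2\rho$
\begin{equation}\label{IR}
(\tau w_{\hat\pi},\bar w_{\hat\pi})=I_\pi\,2^{\ell(\rho)}\chi_\pi^\rho,
\qquad\text{where}\quad d_{\hat\pi}\,I_\pi^2=\bigl(4^m(2m)!\bigr)^{-2}.
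\end{equation}

Introduce the elements of $\CC S_n$ and of $\CC S_{2m}$
\[
\Theta_\nu=\frac1{n!}\sum_{\tau\in S_n}\chi_\nu(\tau)\,\tau,\qquad
\Psi_\pi=\frac1{(2m)!}\sum_{|\rho|=m}\chi_\pi^\rho\sum_{\tau\text{ of type }2\rho}\tau .
\]
By \eqref{IR} and the orthogonality of characters, for any partition $\kappa$ of $m$
\begin{equation}\label{Psi}
\bar h_{2m}\Psi_\pi\,w_{\hat\kappa}=\delta_{\pi\kappa}\,I_\pi\,\bar w_{\hat\pi}.
\end{equation}
So $\bar h_{2m}\Psi_\pi h_{2m}$ acts non-trivially only in $W_{\hat\pi}$, and these elements form a basis of $\bar h_{2m}(\CC S_{4m})h_{2m}$.

For $2m\leqslant n$ embed $S_{4m}$ into $S_{2n}$ as the group permuting the places $p,p'$ with $p\leqslant2m$. For $\omega\in\Omega_n$ define
\begin{equation}\label{LL}
L^\omega_{\pi\nu}=\frac{16^m\,(n!)^2}{(n-2m)!}\;d_\omega\;
\chi_\omega\bigl(h_n\,\Theta_\nu\,\bar h_{2m}\,\Psi_\pi\bigr).
\end{equation}
These are rational numbers independent of $N$ and $u$. They generalize \eqref{L}.

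\begin{lemma}
We have $L^\omega_{\pi\nu}=0$ unless $\hat\pi\subset\omega$. If $n=2m$, then $L^{\hat\pi}_{\pi\nu}=L_{\pi\nu}$.
\end{lemma}

\begin{proof}
Since $h_{2m}w_\omega=w_\omega$, the first statement follows from \eqref{Psi} and the branching rule. If $n=2m$, then \eqref{IR} and \eqref{Psi} give $\varphi_{\hat\pi}(\Theta_\nu\bar h_{2m}\Psi_\pi)=I_\pi^2L_{\pi\nu}$. Now insert the value of $d_{\hat\pi}I_\pi^2$.
\end{proof}

\begin{proposition}
With the sum taken over $\omega\in\Omega_n$ and over the partitions $\pi$ such that $\ell(\pi)\leqslant M$ and $\hat\pi\subset\omega$, we have
\[
\tr\bigl(Y_T\,\Gamma_n\,A^{\otimes n}\bigr)=\sum_{\pi,\,\omega}(2u)_\omega\,[N]_{\omega/\hat\pi}\,L^\omega_{\pi\nu}\,s_\pi(x^2).
\]
\end{proposition}

\begin{proof}
The functional $\tr$ and the tensor $\Gamma_nA^{\otimes n}$ are invariant under all $\tau\tau'$ with $\tau\in S_n$. So we can replace $Y_T$ by the average of its $S_n$-conjugates, which is $\Theta_\nu$. By the same invariance, the trace then equals
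\begin{equation}\label{binom}
\sum_{j=0}^n\binom nj\,2^{\,j-n}\,\tr\bigl(\Theta_\nu\,\Gamma_n\,(X^{\otimes j}\otimes1^{\otimes(n-j)})\bigr).
\end{equation}
The $j$-th summand is the value at $X^{\otimes j}$ of a $G$-invariant linear functional. We may thus replace $X^{\otimes j}$ by its equivariant projection $J_j$ to the space of $G$-invariants in $V^{\otimes2j}$.

By the first fundamental theorem of invariant theory, this space equals $\CC S_{2j}\cdot1^{\otimes j}$. We have $h_j1^{\otimes j}=1^{\otimes j}$, and $\bar h_jX^{\otimes j}=X^{\otimes j}$ because $X^t=-X$. Hence $J_j\in\bar h_j(\CC S_{2j})h_j\cdot1^{\otimes j}$. So $J_j=0$ for odd $j$, while
\[
J_{2m}=\sum_{|\pi|=m}a_\pi\,\bar h_{2m}\Psi_\pi\,1^{\otimes2m}
\]
for some scalars $a_\pi$. Here we can assume $\ell(\pi)\leqslant M$, for otherwise $\hat\pi$ has more than $N$ rows and $W_{\hat\pi}$ does not occur in $V^{\otimes4m}$. Then $[N]_{\hat\pi}\neq0$ by \eqref{hat}.

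Apply the $G$-invariant functional $\tr(\Psi_\kappa\,\cdot\,)$ to the last equality. For $\tau$ of type $2\rho$ we have $\tr(\tau X^{\otimes2m})=2^{\ell(\rho)}p_\rho(x^2)$, where $p_\rho$ is the product of power sums. So the left side gives $s_\kappa(x^2)$. On the right side, by \eqref{gram}, \eqref{IR} and \eqref{Psi},
\[
\tr\bigl(\Psi_\kappa\bar h_{2m}\Psi_\pi1^{\otimes2m}\bigr)
=\delta_{\kappa\pi}\,4^m(2m)!\;d_{\hat\pi}\,[N]_{\hat\pi}\,I_\pi^2
=\delta_{\kappa\pi}\,\frac{[N]_{\hat\pi}}{4^m(2m)!}\,.
\]
Thus $a_\pi=4^m(2m)!\,s_\pi(x^2)/[N]_{\hat\pi}$. Using \eqref{gram} once more, we find that the contribution of $\pi$ to \eqref{binom} is
\[
\binom n{2m}\,2^{2m-n}\,a_\pi\cdot2^n\,n!\sum_{\omega\in\Omega_n}
d_\omega\,[N]_\omega\,(2u)_\omega\,\varphi_\omega(\Theta_\nu\bar h_{2m}\Psi_\pi).
\]
By \eqref{LL} and Lemma 4.1 this is the required expression.
\end{proof}

We can now state our main result.

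\begin{theorem}
For every partition $\nu$ of $n$ with at most $N$ parts,
\begin{multline}\label{main}
(2u)_\nu\,Z_\nu(u)=(-1)^n\sum_{\mu,\,\pi,\,\omega}
4^{|\mu|}\,d_{\pi/\mu}\,L^\omega_{\pi\nu}\,[N]_{\omega/\hat\mu}\\
\times(u)_\pi\,(u+\eta)_\pi\,(u-\eta)_{\pi/\mu}\,(2u)_{\omega/\hat\pi}\;B_\mu .
\end{multline}
The sum is over $\omega\in\Omega_n$ and the partitions $\mu\subset\pi$ with at most $M$ parts such that $\hat\pi\subset\omega$. The eigenvalue of $Z_\nu(u)$ in any highest weight module is obtained by replacing $B_\mu$ with the polynomial \eqref{B}.
\end{theorem}

\begin{proof}
By Theorem 2.2 and Propositions 3.1 and 4.2, the two sides of
\[
(2u)_\nu\,Z_\nu(u)=(-1)^n\sum_{\pi,\,\omega}(2u)_\omega\,[N]_{\omega/\hat\pi}\,L^\omega_{\pi\nu}\,D_\pi(u)
\]
have the same symbol. So they are equal by Corollary 3.2. Substitute \eqref{D} and use \eqref{hat}.
\end{proof}

If $2|\mu|=n$, then in \eqref{main} necessarily $\pi=\mu$ and $\omega=\hat\mu$. By Lemma 4.1 these terms give Theorem 1.1.

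As an example, take $G=O_N$ and $\nu=(2,1)$. For $\omega=(6),(4,2),(2,2,2)$ the numbers $L^\omega_{\varnothing\nu}$ are $0,\frac1{32},\frac1{96}$, and the numbers $L^\omega_{(1)\nu}$ are $0,-\frac14,\frac14$. Hence
\begin{multline*}
Z_{(2,1)}(u)=\frac{(4u+1)N+4u^2+2u+4}{2u-1}\,B_{(1)}\\
-\frac{N(N-1)(2u-1)(2u+3)\bigl((2u+1)(N+1)+3\bigr)}{24}\,.
\end{multline*}

\section{Degree of the element $Z_\nu(u)$}

Here we determine the highest degree that survives in the sum \eqref{main}. Put
\[
r(\nu)=\Bigl|\,\sum_{\square\in\nu}(-1)^{c(\square)}\Bigr| .
\]
This is the excess of one colour over the other in the chessboard colouring of $\nu$. It is the absolute value of the BG-rank of Berkovich and Garvan. For a matrix $C$ we write $s_\nu(C)=\tr(Y_TC^{\otimes n})$ for the Schur polynomial in its eigenvalues.

\begin{lemma}
Suppose that $N$ is even or $\nu_N=0$. Let $0<x_1<\dots<x_M$. Then the polynomial $s_\nu(y+X)$ vanishes at $y=0$ to order exactly $r(\nu)$.
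\end{lemma}

\begin{proof}
Put $r=r(\nu)$. Let $\mathcal X$ be the set of the $N$ distinct eigenvalues of $X$, and let $\mathcal F$ be the space of real functions on $\mathcal X$. Let $\mathcal P$ be the real span of the $N$ monomials $z^{\nu_i+N-i}$. Up to a non-zero factor independent of $y$, the polynomial $s_\nu(y+X)$ is the determinant of the map $\mathcal P\to\mathcal F$ which sends $p$ to the function $x\mapsto p(x+y)$.

Split both spaces into their even and odd parts. For $\nu=\varnothing$ the two even parts have equal dimension. Adding to $\nu$ a box of content $c$ changes the dimension of the even part of $\mathcal P$ by $(-1)^{c+N}$. So we can number the two parities in such a way that
\[
\dim\mathcal P_1=\dim\mathcal F_1+r,\qquad\dim\mathcal P_2=\dim\mathcal F_2-r .
\]
Write $p=f+y\,g$ with $f\in\mathcal P_1$ and $g\in\mathcal P_2$. Then
\[
p(x+y)=f(x)+y\,\bigl(f'(x)+g(x)\bigr)+O(y^2).
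\]
Divide the $\mathcal F_2$-component by $y$. We see that our determinant, multiplied by $y^{-r}$, tends as $y\to0$ to the determinant of the map
\[
\mathcal P_1\oplus\mathcal P_2\to\mathcal F_1\oplus\mathcal F_2,\qquad(f,g)\mapsto(f,\,f'+g).
\]
We must show that this map is injective. Suppose that $f=f'+g=0$ on $\mathcal X$. We use Descartes' rule: a non-zero real polynomial with $k$ monomials has at most $k-1$ positive roots, counted with multiplicity. Note that for odd $N$ we have $0\in\mathcal X$, and the constant $1$ is one of our $N$ monomials.

Let $f=0$. Then $g$ has $M$ positive roots and at most $M$ monomials. Indeed, $\dim\mathcal P_2\leqslant M$ unless $N$ is odd and $g$ is even; in that case $\dim\mathcal P_2\leqslant M+1$ and $g(0)=0$. Hence $g=0$. Next let $g=0$. Then $f$ has $M$ positive multiple roots and at most $2M$ monomials. Hence $f=0$.

Now let $f,g\neq0$. At each $x\in\mathcal X$ the product $fg$ has either a simple root with the negative derivative $-g(x)^2$, or a root of multiplicity at least $3$. So to each interval $(x_i,x_{i+1})$ we can assign one more root of $fg$. If both ends are simple roots, there is a root inside the interval. Otherwise we use one of the two surplus units of multiplicity at an end. Thus $fg$ has at least $2M-1$ positive roots. By Descartes' rule, $f$ and $g$ together then contain at least $2M+1$ monomials. So $N$ is odd and all $N$ monomials occur. Since $f(0)=0$, we get $g(0)\neq0$. But then the same argument applies to the interval $(0,x_1)$ as well. This gives $2M$ positive roots and $2M+2$ monomials, a contradiction.
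\end{proof}

\begin{theorem}
If $N$ is even or $\nu_N=0$, then the element $Z_\nu(u)$ of $\Ug\otimes\CC(u)$ has degree exactly
\[
n-r(\nu).
\]
For odd $N$ and arbitrary $\nu$ the degree is $n-\nu_N-r(\tilde\nu)$, where $\tilde\nu_i=\nu_i-\nu_N$.
\end{theorem}

\begin{proof}
By Theorem 2.2 and Corollary 3.2 we have to find the degree in $X$ of $\tr(Y_T\Gamma_nA^{\otimes n})$.

For any complex $u$ the operator $\Gamma_n$ commutes with $S_{2n}$. By Schur--Weyl duality it is a linear combination of the operators $k^{\otimes2n}$ with $k\in GL_N$. The operator $k\otimes k$ acts in $\End V$ by $C\mapsto kCk^t$. So our trace is a linear combination of the polynomials $s_\nu(kAk^t)$, where $kAk^t=\frac12kk^t+kXk^t$. Since $kXk^t\in\g$, for odd $j$ the degree of $\tr\,(kAk^t)^j$ in $X$ is less than $j$.

A rim hook contributes $0$ to the sum defining $r(\nu)$ if its length is even, and $\pm1$ otherwise. By the Murnaghan--Nakayama rule, $\chi_\nu^\rho\neq0$ only if $\rho$ has at least $r(\nu)$ odd parts. The expansion of $s_\nu$ in power sums now shows that $s_\nu(kAk^t)$ has degree at most $n-r(\nu)$. For odd $N$ we write $s_\nu=\det^{\nu_N}s_{\tilde\nu}$ and note that $\det(kAk^t)$ has degree $N-1$ in $X$. This gives the upper bound in both statements.

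On the other hand, the coefficient of $(2u)^{2n}$ in our trace is $s_\nu(\frac12+X)$. The polynomial $s_\nu(y+X)$ is homogeneous of degree $n$ in $y$ and $X$. So the bound is attained by Lemma 5.1, applied to $\nu$ for even $N$ and to $\tilde\nu$ for odd $N$.
\end{proof}

\section{Rectangular diagrams}

For a rectangle $\nu$ the numbers \eqref{LL} can be avoided, and Littlewood's coefficients suffice. We will use two formulas from [N, Propositions 1.7 and 2.6], valid for any standard tableau $T$ with $n$ boxes:
\begin{gather}
\prod_{q<n}\Bigl(1+\frac{P_{qn}}{v+c_q}\Bigr)\cdot Y_{\bar T}=\Bigl(1+\frac{z_n}v\Bigr)Y_{\bar T},\label{fus}\\
F_T(u)=Y_T\prod_{p=1}^n\biggl(\,\prod_{q<p}\Bigl(1+\frac{Q_{qp}}{2u+c_q+c_p}\Bigr)\biggr)F_p(u+c_p).\label{alt}
\end{gather}
Still for an arbitrary shape $\nu$, put
\begin{gather*}
\tilde F_T(u)=\biggl[\,\prod_{p=1}^n\biggl(\,\prod_{q<p}\Bigl(1-\frac{Q_{qp}}{2u+c_q+c_p}\Bigr)\biggr)F_p(-u-c_p)\biggr]\,Y_T,\\
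\gamma_\nu(u)=\frac{(2u)_\nu\,(u-\eta)_\nu}{(u)_\nu}\prod_{q<p}\Bigl(1-\frac1{(2u+c_q+c_p)^2}\Bigr).
\end{gather*}

\begin{proposition}
The symbol of $\tilde F_T(u)$ equals $\gamma_\nu(u)\,(A^t)^{\otimes n}\,Y_T$.
\end{proposition}

\begin{proof}
We use induction on $n$. Right multiplication by $Y_T$ is the operator $Y_T'$. Put $c=c_n$, $v=2u+c$ and
\[
\Pi=\prod_{q<n}\Bigl(1-\frac{Q_{qn}}{v+c_q}\Bigr),\qquad
\varkappa=v\prod_{q<n}\Bigl(1-\frac1{(v+c_q)^2}\Bigr).
\]
The map $t_n$ reverses the order of the factors in $\Pi$ and replaces $Q$ by $P$. Multiplying \eqref{fus} on the left by $\Pi^{t_n}$, we get $\Pi^{t_n}Y_{\bar T}=\varkappa\,Y_{\bar T}\,(v+z_n)^{-1}$. Hence by \eqref{Y} and \eqref{rule}
\[
\tilde F_T(u)=\varkappa\,Y_T'\,(v+b)^{-1}\bigl[\,\tilde F_{\bar T}(u)\,(F_n+c-s)\,\bigr].
\]
Apply the second part of Lemma 2.1 with $y=c-s$. The factor $Y_{\bar T}'$ commutes with $b$ and is absorbed by $Y_T'$. The expression in the braces equals $v+b+\theta\sigma(c-\zeta)$, where $\zeta=b+\sigma$. The element $\zeta=\sum_{q\leqslant n}(q',n)$ commutes with $z_n'=\sigma b\sigma$. Therefore
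\[
(v+b)^{-1}\sigma(c-\zeta)=\sigma(c-\zeta)(v+z_n')^{-1}=\bigl((c-z_n')\,\sigma-1\bigr)(v+z_n')^{-1}.
\]
Left multiplication by $Y_T'$ turns this into $-Y_T'/(v+c)$. So the inductive step multiplies the scalar by $\varkappa\,\bigl(1-\theta/(v+c)\bigr)=\varkappa\,(u+c-\eta)/(u+c)$, as required.
\end{proof}

\begin{theorem}
Let $\nu$ be a rectangle with at most $N$ rows, and let $e=\nu_1-\ell(\nu)$. Then
\[
Z_\nu(-u-e)=\gamma_\nu(u)\sum_{\kappa,\,\pi}2^{-|\nu/\kappa|}\,d_{\nu/\kappa}\,(N)_{\nu/\kappa}\,L_{\pi\kappa}\,D_\pi(u).
\]
Here $\kappa\subset\nu$, $|\kappa|=2|\pi|$ and $\ell(\pi)\leqslant M$, while $D_\pi(u)$ is given by \eqref{D}.
\end{theorem}

\begin{proof}
Let $\tau_0\in S_n$ be the permutation $p\mapsto n+1-p$. The only removable box of $\nu$ has content $e$. So in the $S_n$-module labelled by $\nu$, the element $z_n$ and its conjugates $\sum_{q\neq p}(q,p)$ all act as $e$. Hence $\tau_0z_p\tau_0$ acts there as $e-z_{n+1-p}$. It follows that $\tau_0Y_T\tau_0=Y_{T^\circ}$, where $T^\circ$ is the standard tableau of shape $\nu$ with the contents $c_p^\circ=e-c_{n+1-p}$.

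Combine the transposition in all factors $\End V$ with the antipode of $\Ug$. The resulting anti-automorphism fixes $Y_T$, $Q_{qp}$ and $F_p(u)$. The antipode is the identity on $\Zg$, because the eigenvalues are even in each $l_i$. So the trace of \eqref{alt} is unchanged if we reverse the order of all factors and then conjugate by $\tau_0$.

Label the factors of the product in \eqref{alt} by the pairs $q\leqslant p$, with $F_p$ labelled by $(p,p)$. They are ordered first by $p$ and then by $q$. Ordering them first by $q$ gives the same product. Indeed, the two orders differ only on the pairs $(q,p)$, $(q_1,p_1)$ with $q<q_1\leqslant p_1<p$, and such factors commute. Therefore the reversal and the conjugation transform $F_T(-u-e)$ into $\tilde F_{T^\circ}(u)$.

By Proposition 6.1 the symbol of $Z_\nu(-u-e)$ is thus $\gamma_\nu(u)\,s_\nu(\frac12-X)$. The binomial formula [M, Example I.3.10], together with Aitken's formula, gives
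\[
s_\nu(\tfrac12-X)=\sum_{\kappa\subset\nu}2^{-|\nu/\kappa|}\,d_{\nu/\kappa}\,(N)_{\nu/\kappa}\,s_\kappa(-X).
\]
Expanding in power sums and using \eqref{L}, we get $s_\kappa(-X)=\sum_\pi L_{\pi\kappa}\,s_\pi(x^2)$ for even $|\kappa|$, and zero for odd $|\kappa|$. Now apply Proposition 3.1 and Corollary 3.2.
\end{proof}

\begin{corollary}
Let $\mu=(a^k)$ with $k\leqslant M$. Then the function
\[
\frac{(2u)_\nu\,Z_\nu(u)}{4^{ak}\,(u)_\mu\,(u+\eta)_\mu}
\]
takes the value $B_\mu$ at $u=-a-\eta$ if $\nu=((2a)^k)$. It takes the value $(-1)^{ak}B_\mu$ at $u=k-\eta$ if $\nu=(a^{2k})$.
\end{corollary}

\begin{proof}
Comparing leading monomials shows that $L_{\mu\nu}=1$ in the first case. By \eqref{L}, conjugating both diagrams multiplies $L_{\mu\nu}$ by $(-1)^{|\mu|}$. So $L_{\mu\nu}=(-1)^{ak}$ in the second case. By Theorem 1.1 the coefficient of $B_\mu$ in our function is the constant $L_{\mu\nu}$.

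Consider the sum in Theorem 6.2 at the point $u_0=\eta+k-a$. Since $u_0$ is not an integer, $(u_0)_\pi\neq0$ for every $\pi$. By \eqref{D}, the order of the pole at $u_0$ of the coefficient of $B_\lambda$ is at most the number of boxes of content $a-k$ in $\lambda$. For $\lambda=\mu$ this order is exactly $\min(a,k)$. A diagram with that many boxes of content $a-k$ contains $\mu$, while in our sum $|\lambda|\leqslant|\mu|$. So for $\lambda\neq\mu$ the ratio of the coefficients of $B_\lambda$ and $B_\mu$ vanishes at $u_0$. Finally, $-u_0-e$ equals $-a-\eta$ in the first case and $k-\eta$ in the second.
\end{proof}

The first case with $k=1$ and the second case with $a=1$ are the two results of [MN] recalled at the end of [N].

For a general diagram $\nu$ our coefficients $L^\omega_{\pi\nu}$ are given by the character sums \eqref{LL}. We do not know a combinatorial rule for them that would extend the domino rule [CL] for $L_{\pi\nu}$.

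\begin{thebibliography}{MNR}

\bibitem[CL]{CL} C.~Carr\'e and B.~Leclerc, Splitting the square of a Schur function into its symmetric and antisymmetric parts, J. Algebraic Combin. \textbf{4} (1995), 201--231.

\bibitem[CSS]{CSS} S.~Caracciolo, A.~Sokal and A.~Sportiello, Algebraic/combinatorial proofs of Cayley-type identities for derivatives of determinants and pfaffians, Adv. Appl. Math. \textbf{50} (2013), 474--594.

\bibitem[I]{I} V.~Ivanov, Bispherical functions on the symmetric group associated with the hyperoctahedral subgroup, J. Math. Sci. \textbf{96} (1999), 3505--3516.

\bibitem[IMR]{IMR} N.~Iorgov, A.~Molev and E.~Ragoucy, Casimir elements from the Brauer--Schur--Weyl duality, J. Algebra \textbf{387} (2013), 144--159.

\bibitem[It]{It} M.~Itoh, Schur type functions associated with polynomial sequences of binomial type, arXiv:0710.0268.

\bibitem[J]{J} A.~Jucys, Symmetric polynomials and the center of the symmetric group ring, Rep. Math. Phys. \textbf{5} (1974), 107--112.

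\bibitem[K]{K} S.~Kawata, Higher Capelli elements for classical Lie algebras, doctoral thesis, Kobe University, 2021.

\bibitem[M]{M} I.~Macdonald, \emph{Symmetric Functions and Hall Polynomials}, second edition, Clarendon Press, Oxford, 1995.

\bibitem[Ma]{Ma} S.~Matsumoto, Jucys--Murphy elements, orthogonal matrix integrals, and Jack measures, Ramanujan J. \textbf{26} (2011), 69--107; arXiv:1001.2345.

\bibitem[MN]{MN} A.~Molev and M.~Nazarov, Capelli identities for classical Lie algebras, Math. Ann. \textbf{313} (1999), 315--357.

\bibitem[MNR]{MNR} A.~Molev, M.~Nurcombe and E.~Ragoucy, Harish-Chandra images of orthosymplectic Sugawara operators and Casimir elements, arXiv:2607.06926.

\bibitem[MR]{MR} A.~Molev and N.~Rozhkovskaya, Characteristic maps for the Brauer algebra, J. Algebraic Combin. \textbf{38} (2013), 15--35.

\bibitem[N]{N} M.~Nazarov, Capelli elements in the classical universal enveloping algebras, Adv. Stud. Pure Math. \textbf{28} (2000), 261--285; arXiv:math/9811129.

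\bibitem[OO]{OO} A.~Okounkov and G.~Olshanski, Shifted Schur functions II. The binomial formula for characters of classical groups and its applications, Amer. Math. Soc. Translations \textbf{181} (1998), 245--271.

\bibitem[Z]{Z} G.~Zhang, Branching coefficients of holomorphic representations and Segal--Bargmann transform, J. Funct. Anal. \textbf{195} (2002), 306--349.

\end{thebibliography}

\end{document}
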